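\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Critical mass ratio for gapless superfluidity in population-balanced Fermi gases with spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the low-density mean-field phase diagram of a three-dimensional Fermi gas with Rashba spin-orbit coupling (SOC), for every mass ratio, population imbalance and scattering length. The boundary between the gapped and gapless superfluids is the polarization of a dimer at its dissociation threshold. We prove that the population-balanced gas is gapped below, and gapless above, a single critical mass ratio. This ratio decreases monotonically from the BCS to the BEC side, where it tends to exactly $8$. We then go beyond mean-field theory. For the full two-channel Hamiltonian in the dilute narrow-resonance limit, we prove that the same criterion decides whether the balanced ground state contains unbound atoms.
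\end{abstract}
\maketitle

\textit{Introduction.}
Without SOC, a strongly attractive Fermi gas is a mixture of dimers and excess atoms, and its fermionic excitations are gapless only if the populations differ~\cite{ism}. A Rashba SOC changes this picture. The gapped superfluid (SF) can then be polarized, and the gapless superfluid (GSF) has topologically protected point nodes~\cite{gong,is1,yi}. For equal masses, the two-body problem in a Zeeman field has also been solved~\cite{jiang,takei}, and the spin content of the dimer has been analyzed in two dimensions~\cite{ebling}.

Iskin and Suba\c{s}\i~\cite{is2} extended the mean-field phase diagram to unequal masses, which could be realized as effective masses in a spin-dependent lattice. They found numerically that a large mass difference allows a GSF even at equal populations, and they tested stability with a local curvature criterion. To our knowledge, the required mass ratio has not been derived, and the effect has not been established beyond mean-field theory.

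In this paper, we address both questions at low density, a regime that includes the strong-SOC limit at unitarity. Let $R=m_\downarrow/m_\uparrow\ge1$ be the mass ratio, $\alpha>0$ the SOC strength and $a_s$ the scattering length, and define
\begin{equation}
\lambda=2\alpha\sqrt{m_\uparrow m_\downarrow},\qquad y=1/(\lambda a_s).
\end{equation}
Our main results are as follows. (I) Global minimization of the mean-field potential gives the SF--GSF boundaries explicitly for all $R$ and $y$, with no intervening normal or phase-separated region. (II) The balanced gas is gapped for $R<R_c(y)$ and gapless for $R>R_c(y)$, where $R_c$ decreases strictly from $\infty$ to $8$ as $y$ increases. (III) Near a narrow resonance, the exact many-body momentum distribution has a peak of unbound light atoms under the same criterion, with the same limiting ratio $8$.

\textit{Mean-field theory.}
We use the model of Ref.~\cite{is2} at zero temperature, with $\hbar=1$. The single-particle matrix is
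\begin{equation}
h_{\bf k}=\begin{pmatrix}\xi_\uparrow&\alpha(k_y-ik_x)\\ \alpha(k_y+ik_x)&\xi_\downarrow\end{pmatrix},
\end{equation}
where $\xi_\sigma=k^2/(2m_\sigma)-\mu_\sigma$. We write $\xi_+=(\xi_\uparrow+\xi_\downarrow)/2$, $S=\alpha k_\perp$, $x=|\Delta|^2$ for the squared order parameter, and
\begin{equation}
X=\xi_\uparrow\xi_\downarrow,\qquad D=X-S^2,\qquad Z=D+x .
\end{equation}
The product $W$ and the mean $E$ of the two quasiparticle energies are given by
\begin{equation}
W^2=Z^2+4xS^2,\qquad E^2=\xi_+^2+x+\frac{W-Z}{2}.
\label{WE}
\end{equation}
With $\int_{\bf k}=\int d^3k/(2\pi)^3$ and $m_+=2m_\uparrow m_\downarrow/(m_\uparrow+m_\downarrow)$, the thermodynamic potential per volume and the momentum distribution are
\begin{align}
\Omega(\mu,x)&=-\frac{m_+x}{4\pi a_s}-\int_{\bf k}\Big(E-\xi_+-\frac{m_+x}{k^2}\Big),\\
n_{{\bf k}\sigma}&=\frac12\Big(1-\frac{\xi_+}{E}\Big)+\frac{\xi_{\bar\sigma}}{4E}\Big(1-\frac ZW\Big).
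\label{nk}
\end{align}
Here $\mu=(\mu_\uparrow,\mu_\downarrow)$, and $\bar\sigma$ is the spin opposite to $\sigma$. For $x>0$, the nodes are the points where $k_\perp=0$ and $Z=0$. As in Ref.~\cite{is2}, GSF(I) denotes the phase with two nodes.

Rescaling ${\bf k}$ by $x^{1/4}$ shows that, as $x\to\infty$ with $\mu$ bounded,
\[
x^{-5/4}\Omega\to\int_{\bf k}\Big(\epsilon+\frac1{2\epsilon}-\sqrt{\epsilon^2+1}\Big)>0,\quad \epsilon=\frac{k^2}{2m_+}.
\]
Hence $\omega(\mu)=\min_{x\ge0}\Omega$ is attained at bounded $x$. It is continuous, concave and nonpositive. At density $n$ and imbalance $P=(n_\uparrow-n_\downarrow)/n$, the chemical potentials maximize
\begin{equation}
\omega(\mu)+n\ell(\mu),\qquad \ell=\tfrac{1+P}{2}\mu_\uparrow+\tfrac{1-P}{2}\mu_\downarrow ,
\label{leg}
\end{equation}
and the maximum is the energy density. The ground state is a mixture of the global minimizers $x$. This construction includes phase separation and discards metastable solutions.

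Finally, $W^2=(x+X+S^2)^2-4XS^2$ gives
\begin{equation}
\partial_x^2\Omega=\int_{\bf k}\frac1E\Big[(\partial_xE)^2+\frac{XS^2}{W^3}\Big].
\label{curv}
\end{equation}
Wherever $X\ge0$, we have $\partial_xE\ge1/(2E)$. Thus $\Omega$ is strictly convex in $x$ if both $\mu_\sigma\le0$.

\textit{Ground-state phase diagrams.}
We approach the phase diagram from the vacuum, as was done without SOC in Ref.~\cite{ns}. For $\mu_\uparrow=-p^2/(2m_\uparrow)$ and $\mu_\downarrow=-q^2/(2m_\downarrow)$ with $p,q\ge0$,
\[
4m_\uparrow m_\downarrow D=(k^2-pq)^2+[(p+q)^2-\lambda^2]k^2+\lambda^2k_z^2 .
\]
Therefore $h_{\bf k}\ge0$ for all ${\bf k}$ exactly when $p+q\ge\lambda$. In this convex domain we define
\begin{align}
\chi_{\bf k}&=\partial_xE\big|_{x=0}=\frac{1+S^2/D}{2\xi_+},\\
\nu_{{\bf k}\sigma}&=\frac{\partial\chi_{\bf k}}{\partial\mu_\sigma}
=\frac{1+S^2/D}{4\xi_+^2}+\frac{\xi_{\bar\sigma}S^2}{2\xi_+D^2},
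\label{nuk}
\end{align}
together with $\chi=\int_{\bf k}(\chi_{\bf k}-m_+/k^2)$ and $\nu_\sigma=\int_{\bf k}\nu_{{\bf k}\sigma}$. The quantity $\chi_{\bf k}$ is the singlet expectation value of $(h_{\bf k}\otimes1+1\otimes h_{-\bf k})^{-1}$. Hence $\chi$ is convex in $\mu$, and it is lower semicontinuous by Fatou's lemma. It is infinite if $p+q=\lambda$ and $pq>0$, because $D$ then vanishes quadratically on a ring.

If some $h_{\bf k}$ has a negative eigenvalue, then $\Omega(\mu,0)<0$. Otherwise $\Omega(\mu,0)=0$ and $\Omega$ is strictly convex in $x$. The vacuum region, where $\omega=0$, is therefore
\begin{equation}
{\cal V}=\{\mu:\ h_{\bf k}\ge0\ \text{for all }{\bf k},\ \ \chi\le-m_+/(4\pi a_s)\},
\end{equation}
and $x=0$ is the only minimizer there. Equality in the last condition is the exact bound-state equation for a dimer at rest. By the Hellmann--Feynman theorem, the polarization of this dimer is $(\nu_\uparrow-\nu_\downarrow)/(\nu_\uparrow+\nu_\downarrow)$.

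We now evaluate these quantities at the threshold of the light atoms, $p=0$ and $q\ge\lambda$. With $u=|k_z|/k$, let
\begin{gather*}
c=(1+R)^{-1/2},\qquad z=\lambda/q,\\
w=\sqrt{1-z^2(1-u^2)},\qquad \langle f\rangle_u=\int_0^1(1-u^2)f\,du .
\end{gather*}
Then
\begin{gather*}
2\xi_+=\frac{k^2+c^2q^2}{m_+},\qquad D=\frac{k^2(k^2+w^2q^2)}{4m_\uparrow m_\downarrow},\\
\nu_{{\bf k}\uparrow}-\nu_{{\bf k}\downarrow}=\frac{S^2}{D^2}\Big[1-\frac{2(1-c^2)k^2}{k^2+c^2q^2}\Big].
\end{gather*}
All radial integrals follow from
\[
\int_0^\infty\frac{k^2\,dk}{(k^2+a^2)(k^2+b^2)}=\frac{\pi}{2(a+b)}
\]
and its derivatives. We obtain $\chi=-m_+\lambda G/(4\pi)$ and $\nu_\uparrow\pm\nu_\downarrow=AI_\pm$, where $A=m_+^2/[8\pi qc^2(1-c^2)]$ and
\begin{align}
G&=\frac cz-z\Big\langle\frac1{c+w}\Big\rangle_u,\label{G}\\
I_-&=z^2\Big\langle\frac1{w^3}-\frac{2(1-c^2)}{w(c+w)^2}\Big\rangle_u,\label{Im}\\
I_+&=2c(1-c^2)+z^2\Big\langle\frac1{w^3}+\frac{2c(1-c^2)}{(c+w)^2}\Big\rangle_u .
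\end{align}

The function $G(c,z)$ increases strictly with $c$ and decreases strictly with $z$. If $y>G(c,1)$, the equation $G(c,z)=y$ has a unique root $z<1$. It defines a corner $\mu^c$ of ${\cal V}$, where the dimer line meets the line $\mu_\uparrow=0$, and we set
\begin{equation}
P_\uparrow=I_-(c,z)/I_+(c,z).
\label{Pup}
\end{equation}
If $y\le G(c,1)$, we set $P_\uparrow=1$. Exchanging the species, we define $-P_\downarrow$ by the same rule with $c$ replaced by $\sqrt{1-c^2}$.

\textit{(I) General phase diagram.}
Fix the masses, $\alpha$, $a_s$ and $|P|<1$, with $P\ne P_\uparrow,P_\downarrow$. \emph{For all sufficiently small $n$, the mean-field ground state is a single uniform superfluid. It is SF if $P_\downarrow<P<P_\uparrow$, and GSF(I) otherwise. For $P>P_\uparrow$, its nodes lie at $k_z=\pm k_0$, with}
\begin{equation}
\lim_{n\to0}\frac{k_0^3}{6\pi^2(1-z^2)\,n}=\frac{P-P_\uparrow}{1-P_\uparrow}.
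\label{node}
\end{equation}

To prove this, let ${\cal K}$ be the compact set on which $\ell$ attains its maximum $\ell^*$ over ${\cal V}$. Consider the points at distance $\delta>0$ from ${\cal K}$. Those with $\ell\ge\ell^*$ form a compact set outside ${\cal V}$, on which $\omega$ is bounded away from zero. For small $n$, the function~(\ref{leg}) is thus below $n\ell^*$ at all points at distance $\delta$, while it equals $n\ell^*$ on ${\cal K}$. By concavity, its maximizer is within $\delta$ of ${\cal K}$. Hence, as $n\to0$, $\mu$ approaches ${\cal K}$, $x\to0$, and the energy per atom tends to $\ell^*$.

We first show that ${\cal K}$ contains no point with $\mu_\uparrow=0$ if $P<P_\uparrow$. The only candidate is the point of ${\cal V}$ on this line with the largest $\mu_\downarrow$. Move away from it in the direction $(-1,v)$, with $v$ slightly above $(1+P)/(1-P)$. Then $\ell$ increases, and $\chi$ changes at the rate $v\nu_\downarrow-\nu_\uparrow$. Also $p+q>\lambda$ for small displacements, since $p$ grows as their square root. It remains to check that the rate is negative.

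If $y>G(c,1)$, the candidate is $\mu^c$. Near it $D\ge{\rm const}\times k^2$, so the $\nu_\sigma$ are continuous, and $P<P_\uparrow$ makes the rate negative. If $y\le G(c,1)$, the candidate has $z=1$, and $\nu_\uparrow$ diverges on approaching it because $\langle w^{-3}\rangle_u=\infty$. The divergence comes only from $k\to0$, where $D$ and $\xi_\uparrow/\xi_\downarrow$ vanish. Equation~(\ref{nuk}) then gives $\nu_\downarrow/\nu_\uparrow\to0$, and the rate is again negative. In both cases the displacement stays in ${\cal V}$ and raises $\ell$, which excludes the candidate.

For $P_\downarrow<P<P_\uparrow$, it follows that $p,q>0$ on ${\cal K}$. Since $\chi$ is finite there, $h_{\bf k}$ is strictly positive near ${\cal K}$. The minimizer $x$ is unique by Eq.~(\ref{curv}), and it is nonzero because $n>0$. On the $k_z$ axis $Z=X+x>0$, so the state is SF.

For $P>P_\uparrow$, $\ell$ is a combination of $\mu_\uparrow$ and $\sum_\sigma\nu_\sigma(\mu^c)\mu_\sigma$ with positive coefficients. Both are maximal on ${\cal V}$ at $\mu^c$, the second by convexity of $\chi$. Therefore ${\cal K}=\{\mu^c\}$.

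To exclude phase separation, we must now allow a small $\mu_\uparrow>0$. Then $X<0$ only for $k<k_1=\sqrt{2m_\uparrow\mu_\uparrow}$. In this ball,
\[
W^2=(x+X)^2+S^4+2S^2(x+|X|),
\]
which implies
\[
\frac{|X|S^2}{W^3}\le\frac1{2W}\le\frac1{S\sqrt{|x+X|}} .
\]
Both $E$ and $dX/d(k^2)$ are bounded below by positive constants there. The negative part of Eq.~(\ref{curv}) is thus at most
\[
{\rm const}\int_0^{k_1^2}\frac{d(k^2)}{\sqrt{|x+X|}}=O(k_1),
\]
uniformly in $x$. The positive part is bounded away from zero for bounded $x$. So the minimizer is again unique at small $n$.

It remains to solve the number equations near $\mu^c$. Because $z<1$, $Z$ increases with $k^2$ along every ray, with a slope bounded away from zero. Let $k_0$ be its zero on the positive $k_z$ axis, and put $k_0=0$ if there is none. To leading order, the region $Z<0$ is the ellipsoid $k_z^2+(1-z^2)k_\perp^2<k_0^2$.

Choose a large fixed $K$. For $k>Kk_0$ we have $Z\ge{\rm const}\times k^2(k^2+q^2)$, and Eq.~(\ref{WE}) gives
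\[
0\le1-\frac ZW\le\frac{2xS^2}{Z^2},\qquad 0\le E^2-\xi_+^2\le x\Big(1+\frac{S^2}Z\Big).
\]
By dominated convergence in Eq.~(\ref{nk}), this region contributes $x\nu_\sigma(\mu^c)+o(x)$ to $n_\sigma$.

For $k<Kk_0$, we have $n_{{\bf k}\downarrow}=o(1)$ and $n_{{\bf k}\uparrow}=(1-Z/W)/2+o(1)$ uniformly. The function $(1-Z/W)/2$ differs from the step $\theta(-Z)$ by at most $\min(1,xS^2/Z^2)$. The integral of this error is $O(k_0^2\sqrt x)=o(x+k_0^3)$. Altogether,
\begin{equation}
n_\sigma=x\nu_\sigma(\mu^c)+\frac{\delta_{\sigma\uparrow}k_0^3}{6\pi^2(1-z^2)}+o(x+k_0^3).
\end{equation}
Solving these two equations gives $x>0$ and Eq.~(\ref{node}), so there are exactly two nodes. The case $P<P_\downarrow$ follows by exchanging the species. This completes the proof, and it identifies the right side of Eq.~(\ref{node}) as the fraction of unpaired atoms.

\textit{(II) Population-balanced Fermi gas.}
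\emph{There is a continuous, strictly decreasing function $R_c(y)$, mapping the real line onto $(8,\infty)$, such that the low-density gas with $P=0$ is SF for $R<R_c(y)$ and GSF(I) for $R>R_c(y)$. Moreover, $R_c(0)<14$, and}
\begin{equation}
R_c=8+\tfrac8{15}(\lambda a_s)^2+O[(\lambda a_s)^4],\qquad \lambda a_s\to0^+ .
\label{Rc}
\end{equation}

By (I), we need only the signs of $P_\uparrow$ and $P_\downarrow$. Write $I_-=z^2\langle w^{-3}\rangle_u(1-J)$. Changing variables from $u$ to $w$ shows that $J(c,z)$ is the mean of the increasing function $2(1-c^2)w^2/(c+w)^2$ in the probability density
\[
\frac{1-w^2}{z^3\langle w^{-3}\rangle_u\,w^2\sqrt{w^2-1+z^2}},\qquad \sqrt{1-z^2}<w<1 .
\]
When $z$ increases, this density decreases at every point of its previous support, and the lost weight moves to smaller $w$. Hence $J$ decreases strictly with $z$. It also decreases strictly with $c$, and its limits are
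\begin{equation}
J(c,0)=2\,\frac{1-c}{1+c},\quad J(c,1^-)=0,\quad J(0,z)=2 .
\end{equation}
The second limit holds because the weight concentrates at $w=0$.

For $c\ge1/3$, that is, for $R\le8$, we conclude that $I_->0$ for every $z$. Since $\sqrt{1-c^2}\ge1/\sqrt2$, the same fact shows that $P_\downarrow$ is always negative. For $c<1/3$, the equation $J=1$ has a unique root $z_c(c)$, which decreases continuously from $1$ to $0$ as $c$ goes from $0$ to $1/3$. Thus
\begin{equation}
I_-<0\quad\Longleftrightarrow\quad R>8\ \text{ and }\ z<z_c(c).
\label{crit}
\end{equation}
The last inequality is equivalent to $y>G(c,z_c(c))$. By Eq.~(\ref{G}), the right side increases continuously and strictly from $-\infty$ to $\infty$ on $0<c<1/3$. Inverting it defines $R_c(y)$ with the stated properties.

For small $z$, the mean of $w$ is $1-2z^2/5+O(z^4)$, and $J=1$ gives $c=1/3-4z^2/45+O(z^4)$. Combining this with $z=1/(3y)+O(y^{-3})$ yields Eq.~(\ref{Rc}).

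At unitarity, take $R=14$. Then $G(c,1)<0$, so the corner exists. Using $w\le1$ in $G=0$ gives $z^2\le3c(1+c)/2$, and hence $w>0.715$. It follows that
\[
J>\frac{28}{15}\Big(\frac{0.715}{0.715+15^{-1/2}}\Big)^2>1,
\]
so $R_c(0)<14$. This completes the proof.

The mechanism is visible in Eq.~(\ref{nuk}). The SOC mixes $\uparrow\uparrow$ and $\downarrow\downarrow$ pairs into the dimer. At the light-atom threshold the first dominates at small momenta, but the second costs less kinetic energy and dominates at large momenta. Above $R_c$, the dimer retains an excess of heavy atoms all the way to dissociation. Equal populations then require unpaired light atoms. The effect need not be small. At unitarity and $R\to\infty$, we have $z^2\simeq3c/2$ and $P_\uparrow\to-1/3$, so half of the light atoms are unpaired in the mean-field ground state.

Reference~\cite{is2} reports a balanced GSF at unitarity for all $\alpha$ when $R\gtrsim2$. Our result shows that this cannot extend to arbitrarily large $m_+\alpha/k_F$, where $k_F=(3\pi^2n)^{1/3}$, because the threshold in that limit lies between $8$ and $14$. In particular, the gas with $m_\uparrow=0.15m_\downarrow$ studied there must become gapped at strong SOC. This is compatible with a gapless region at moderate $m_+\alpha/k_F$, where the density is not low.

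\textit{(III) Beyond mean-field theory.}
We now consider the two-channel Hamiltonian in a periodic box of volume $V$,
\begin{align}
H={}&\sum_{\bf k}a_{\bf k}^\dagger h^0_{\bf k}a_{\bf k}+T_b-\epsilon_bN_b+H_g,\\
H_g={}&\frac g{\sqrt V}\sum_{\bf l,k}\varphi_l\varphi_k\big(b_{\bf l+k}a^\dagger_{{\bf l}\uparrow}a^\dagger_{{\bf k}\downarrow}+{\rm H.c.}\big).
\end{align}
Here $h^0_{\bf k}$ is $h_{\bf k}$ at $\mu=0$, and $\varphi_k=e^{-k^2/\Lambda^2}$ is a cutoff. The closed-channel bosons $b_{\bf Q}$ have number $N_b$ and kinetic energy $T_b=\sum_{\bf Q}Q^2b^\dagger_{\bf Q}b_{\bf Q}/(2M)$, with $M=m_\uparrow+m_\downarrow$. Small $g$ describes a narrow resonance, whose use as a control parameter is reviewed in Ref.~\cite{gr}.

We assume $z^2=2m_\uparrow\alpha^2/\epsilon_b<1$. We minimize the energy over \emph{all} many-body states with $\langle N_\uparrow\rangle=\langle N_\downarrow\rangle=nV/2$, counting each boson once in each population.

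Let $L$ be the segment of the line $\mu_\uparrow+\mu_\downarrow=-\epsilon_b$ on which all $h_{\bf k}\ge0$. Let $\mu^*$ minimize $\chi_\Lambda=\int_{\bf k}\varphi_k^4\chi_{\bf k}$ on $L$, and define
\[
B=\int_{\bf k}\varphi_k^4(\nu_{{\bf k}\downarrow}-\nu_{{\bf k}\uparrow})\Big|_{\mu=(0,-\epsilon_b)} .
\]
\emph{Suppose $B\ne0$, and take $V\to\infty$, $n\to0$ and $g\to0$ in this order. For every smooth, even, real function $f_{\bf k}$ of compact support, the ground state satisfies}
\begin{align}
\frac{2}{g^2nV}\sum_{\bf k}f_{\bf k}\langle a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}\rangle\to{}&
\int_{\bf k}f_{\bf k}\varphi_k^4\nu_{{\bf k}\sigma}(\mu^*)\nonumber\\
&+\delta_{\sigma\uparrow}f_{\bf 0}\max(B,0).
\label{peak}
\end{align}
The inner limits may be upper or lower limits. The first term is the momentum distribution inside a dimer. The second is a peak of unbound light atoms. Since $B\to-AI_-(c,z)$ as $\Lambda\to\infty$, the peak has positive weight in the zero-range limit exactly under condition~(\ref{crit}).

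To prove Eq.~(\ref{peak}), we use the standard method of extracting observables from perturbed energies~\cite{griffiths}. Add $\tau\sum_{\bf k}f_{\bf k}a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}$ to $H$, with $|\tau|$ small. This replaces $\xi_\sigma$ by $\xi_\sigma+\tau f_{\bf k}$ in $h_{\bf k}$, $L$ and $\chi_\Lambda$. With $\bar\chi(\tau)=\min_L\chi_\Lambda$, we show that the ground-state energy per pair is
\begin{equation}
e(\tau)=-\epsilon_b-g^2\bar\chi(\tau)+o(g^2).
\label{en}
\end{equation}

For the upper bound, we use mixtures of mean-field states, each the product of a bosonic coherent state and a fermionic BCS state. Their vacuum region is given by $h_{\bf k}\ge0$ and $\mu_\uparrow+\mu_\downarrow\le-\epsilon_b-g^2\chi_\Lambda$. By the first step of the proof of (I), their lowest energy per pair tends, as $n\to0$, to the maximum of $\mu_\uparrow+\mu_\downarrow$ over this region. As $g\to0$ the maximizer approaches $L$, and lower semicontinuity of $\chi_\Lambda$ gives the upper bound in Eq.~(\ref{en}).

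For the lower bound, fix $\mu$ in the interior of $L$, where $h_{\bf k}$ is strictly positive. Let the $2\times2$ matrix $\Phi({\bf l,k})$ solve
\[
h_{\bf l}\Phi+\Phi h_{\bf k}^T=i\sigma_y\varphi_l\varphi_k .
\]
It obeys $\Phi({\bf l,k})=-\Phi({\bf k,l})^T$, and $t({\bf l,k})=h_{\bf l}^{1/2}\Phi({\bf l,k})$ is a Schwartz function. Define
\[
Y_{{\bf l}\sigma}=V^{-1/2}\sum_{{\bf k}\sigma'}t_{\sigma\sigma'}({\bf l,k})\,b_{\bf l+k}a^\dagger_{{\bf k}\sigma'} .
\]
By antisymmetry, $H_g=g\sum_{\bf l}a_{\bf l}^\dagger h_{\bf l}^{1/2}Y_{\bf l}+{\rm H.c.}$ Completing the square in $h_{\bf l}^{1/2}a_{\bf l}+gY_{\bf l}$ gives
\begin{equation}
H-\sum_\sigma\mu_\sigma N_\sigma\ge T_b-g^2\sum_{\bf l}Y_{\bf l}^\dagger Y_{\bf l}.
\label{sq}
\end{equation}

Next write $t({\bf Q-k,k})=\int d^3s\,e^{i{\bf Q\cdot s}}t_{\bf s}({\bf k})$. In position space,
\[
Y({\bf r})=\int d^3s\;b({\bf r+s})\,V^{-1/2}\sum_{\bf k}e^{-i{\bf k\cdot r}}t_{\bf s}({\bf k})a^\dagger_{\bf k}.
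\]
By the anticommutation relations, the fermionic factor has norm at most $\|t_{\bf s}\|$, where $\|t\|^2=V^{-1}\sum_{\bf k}{\rm Tr}\,t^\dagger t$. This bound holds for any number of particles.

Split $b({\bf r+s})$ into $b({\bf r})$ and $b({\bf r+s})-b({\bf r})$. In the first part, the ${\bf s}$ integral gives $t(-{\bf k},{\bf k})$, whose squared norm tends to $\chi_\Lambda$ as $V\to\infty$. In the second, use $|e^{i{\bf Q\cdot s}}-1|\le Qs$. The triangle inequality then gives, in every state,
\[
\Big\langle\sum_{\bf l}Y_{\bf l}^\dagger Y_{\bf l}\Big\rangle^{1/2}\le\sqrt{\chi_\Lambda\langle N_b\rangle}+C\sqrt{\langle T_b\rangle}.
\]
The constant $C=\sqrt{2M}\int d^3s\,s\|t_{\bf s}\|$ is independent of $g$ and $n$, and it stays finite as $V\to\infty$. For $gC<1$, Eq.~(\ref{sq}) and the Cauchy--Schwarz inequality yield
\begin{equation}
H-\sum_\sigma\mu_\sigma N_\sigma\ge-\frac{g^2\chi_\Lambda(\mu)}{1-g^2C^2}\,N_b .
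\end{equation}
We now use $\langle N_b\rangle\le nV/2$, let $g\to0$, and finally optimize over $\mu$. This proves Eq.~(\ref{en}).

Using the ground state at $\tau=0$ as a trial state for both signs of $\tau$, we find that the left side of Eq.~(\ref{peak}) tends to $-\bar\chi'(0)$, provided this derivative exists. Along $L$, the convex function $\chi_\Lambda$ has slope $\int_{\bf k}\varphi_k^4(\nu_{{\bf k}\uparrow}-\nu_{{\bf k}\downarrow})$ with respect to $\mu_\uparrow$. At the end $\mu_\uparrow=0$, this slope is $-B$.

If $B<0$, the minimum is not at that end. At the other end, either $\chi_\Lambda=\infty$, or $\mu_\downarrow=0$ and the slope is negative because $\xi_\uparrow>\xi_\downarrow$. The minimum is therefore interior, and it is unique by convexity and analyticity. Only the explicit dependence on $\tau$ contributes to $\bar\chi'(0)$, giving the first term of Eq.~(\ref{peak}).

If $B>0$, the minimum stays at the light-atom threshold for small $\tau$. This threshold is at $\mu_\uparrow=\delta_{\sigma\uparrow}\tau f_{\bf 0}$. Indeed, $z<1$ and $f_{\bf k}-f_{\bf 0}=O(k^2)$ ensure that $D\ge{\rm const}\times k^2$ there, which also justifies differentiation under the integral. The motion of the threshold adds $\delta_{\sigma\uparrow}f_{\bf 0}B$ to $-\bar\chi'(0)$. This completes the proof.

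\textit{Conclusions.}
We obtained the low-density mean-field phase boundaries of the mass-imbalanced Rashba gas for all mass ratios and scattering lengths. They give a sharp threshold for gapless superfluidity at equal populations. The threshold lies between $8$ and $14$ for $1/a_s\ge0$ and tends to $8$ as $\lambda a_s\to0^+$. For a narrow resonance, we proved without a variational ansatz that unbound atoms appear under the same criterion.

Results (I) and (II) concern uniform and phase-separated mean-field states, and do not treat modulated order parameters. Result (III) allows all states, but does not resolve the nodal structure within the atomic peak. The exact many-body problem at a broad resonance remains open. Larger clusters may matter there, since without SOC a trimer of two heavy atoms and one light atom binds for $R\gtrsim8.17$~\cite{km}. The threshold $8$ found here is a two-body property and is distinct from that three-body threshold.

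\end{document}
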